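# The sharp Lipschitz constant in the planar bi-Lipschitz extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $L$-Lipschitz embedding of the boundary of a square into the plane extends to a $2L$-Lipschitz embedding of the square. For the disk the factor is $\pi/2$. Both factors are optimal. After an arbitrarily small increase of these factors, the inverse of the extension also obeys a linear bound. A second construction extends every $L$-bi-Lipschitz boundary map to a $135L$-bi-Lipschitz map. The bi-Lipschitz extensions can be taken smooth, or finitely piecewise affine when the data are.

## 1. Introduction

A map $u$ is *$(L,\ell)$-bi-Lipschitz* if $\ell|p-q|\le |u(p)-u(q)|\le L|p-q|$ for all $p,q$. It is *$L$-bi-Lipschitz* if this holds with $\ell=1/L$.

### Previous results

Tukia [T] proved that a bi-Lipschitz map of the boundary of the unit square into the plane has a bi-Lipschitz extension. Daneri and Pratelli [DP] obtained the bound $CL^4$. For piecewise affine data they gave a piecewise affine extension with constant $636000L^4$ and a smooth one with constant $C'L^{28/3}$. They asked whether the bound could be $L$, or at least $CL$.

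The best bound I know is due to Kovalev [K]: an $(L,\ell)$-bi-Lipschitz embedding of the circle has a
$$(2\cdot10^{14}L,\ 10^{-14}\ell)\text{-bi-Lipschitz}$$
extension to the disk, where $\ell=0$ is allowed. A fixed change of variables transfers this to the square. His theorem does not provide piecewise affine extensions. He showed that the factor in front of $L$ must be at least $\sqrt2$, and asked for single-digit factors, such as $(2L,\ell/2)$.

### New results

Let $D$ be an open square or disk. Put $\kappa_D=2$ for the square and $\kappa_D=\pi/2$ for the disk. For an embedding $u:\partial D\to\mathbb C$, let $\Omega$ be the Jordan domain bounded by $u(\partial D)$.

**Theorem 1 (sharp upper constant).**

**(a)** Every injective $L$-Lipschitz map $u:\partial D\to\mathbb C$ extends to a $\kappa_DL$-Lipschitz homeomorphism $\overline D\to\overline\Omega$ that is a real-analytic diffeomorphism in $D$.

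**(b)** For each $\varepsilon>0$ there is $c(\varepsilon)>0$, depending only on $\varepsilon$, such that every $(L,\ell)$-bi-Lipschitz $u$ has a $\big((\kappa_D+\varepsilon)L,\ c(\varepsilon)\ell\big)$-bi-Lipschitz extension to $\overline D$.

**(c)** The factor $\kappa_D$ cannot be lowered in (a) or (b). For the unit square and every $L\ge5$, there is a piecewise affine $L$-bi-Lipschitz $u$ all of whose homeomorphic extensions have Lipschitz constant at least $2L-9$.

**Theorem 2 (explicit two-sided bound).** Every $(L,\ell)$-bi-Lipschitz map $u:\partial D\to\mathbb C$ has an $(80L,\ \ell/135)$-bi-Lipschitz extension to $\overline D$.

**Theorem 3 (regularity).** In Theorems 1(b) and 2 the extension can be taken to be a $C^\infty$ diffeomorphism in $D$. If $D$ is a square and $u$ is piecewise affine, it can instead be taken piecewise affine with finitely many pieces.

Thus all the bounds in the main theorems of [DP] can be replaced by $135L$, and none by anything below $2L-9$. I do not determine the best factor for the inverse map, so Kovalev's question on single-digit factors is answered only for the upper bound.

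Part (a) comes from solving the Helmholtz equation on $\Omega$. Part (b) modifies that solution in a thin collar. The collar construction and Theorem 2 follow the scheme of [K], a conformal map composed with a Beurling–Ahlfors type extension, but use different kernels and estimates.

## 2. Preliminaries

Except in the proof of Theorem 1(c), we normalize so that $D$ is the unit disk $\mathbb D$ or the square $(-\pi/4,\pi/4)^2$, $L=1$, and $u$ preserves orientation.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with its length metric $d$. Let $b:\mathbb T\to\partial D$ be the positive arclength parametrization with $b(0)>0$, and put $\gamma=u\circ b$. Then
$$\tfrac{\ell}{2}\,d(s,s')\le|\gamma(s)-\gamma(s')|\le d(s,s').$$
We write $\|A\|$ and $\lambda(A)$ for the largest and smallest singular values of a matrix $A$. We use the classical theorems of Carathéodory, Koebe, and F. and M. Riesz [P2], and two elementary facts.

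**(F1)** A proper local diffeomorphism from a connected surface to a simply connected surface is a covering, hence a diffeomorphism.

**(F2)** Let $G:\overline\Omega\to\overline D$ be a piecewise $C^1$ homeomorphism extending $u^{-1}$, with $1/A\le\lambda(DG)\le\|DG\|\le B/\ell$ and $B\ge1$. Then $G^{-1}$ is $(A,\ell/B)$-bi-Lipschitz.

The upper bound in (F2) follows from convexity of $D$. For the lower bound, split a segment at its first and last points on $\partial\Omega$, and use the bound on $u^{-1}$ between those points.

**Lemma 4.** Let $\Phi$ be conformal on a Jordan domain $W$, and continuous and injective on $\overline W$. Let $R\le4\operatorname{dist}(z,\partial W)$ be the conformal radius of $W$ at $z$. If a closed set $E\subset\partial W$ has harmonic measure $\omega$ at $z$, then
$$\operatorname{dist}(\Phi(z),\Phi(E))\,\sin^2(\pi\omega/2)\le R\,|\Phi'(z)|.$$

*Proof.* We may assume $W=\mathbb D$ and $z=0$. The function $g(\zeta)=\Phi'(0)/(\Phi(1/\zeta)-\Phi(0))=\zeta+O(1)$ is univalent for $|\zeta|>1$. For a closed subset $E'$ of the circle, the Schiffer–Pommerenke inequality [P1] gives $\operatorname{cap}g(E')\ge(\operatorname{cap}E')^2$. Also $\operatorname{cap}E'\ge\sin(|E'|/4)$ [A, Ch. 2]. Take $E'=1/E$, and note that $g(E')$ lies in a disk of radius $|\Phi'(0)|/\operatorname{dist}(\Phi(0),\Phi(E))$. ∎

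**An extension operator.** Let $k$ be an even probability density on $\mathbb R$, either smooth with compact support or proportional to $(1+t^2)^{-3}$. Let $\phi$ be increasing and locally absolutely continuous, with periodic derivative. For $y\ge0$ put
$$H_\phi(x+iy)=\int\phi(x+yt)(1+it)k(t)\,dt .$$
This map is continuous, equals $\phi$ on $\mathbb R$, and is smooth for $y>0$. Its derivative is the symmetric positive matrix
$$M_\phi=\int\phi'(x+yt)\begin{pmatrix}1&t\\t&t^2\end{pmatrix}k(t)\,dt.\tag{1}$$
For the Gaussian kernel, compare [KO].

## 3. The hemisphere

Let $S^2_+\subset\mathbb C\times\mathbb R$ be the closed unit hemisphere with its length metric. We identify its equator with $\mathbb T$.

**Theorem 5.** Every injective $1$-Lipschitz map $\gamma:\mathbb T\to\mathbb C$ extends to a $1$-Lipschitz homeomorphism $S^2_+\to\overline\Omega$, which is a real-analytic diffeomorphism in the interior. Its inverse is $G_0=(h,\sqrt{1-|h|^2})$, where
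$$\Delta h+h=0\ \text{ in }\Omega,\qquad h(\gamma(s))=e^{is}.$$

Without injectivity, a $1$-Lipschitz extension to the hemisphere is known to exist, even in Banach spaces (Creutz [C]). Our proof uses a $P$-function in the sense of Payne; see [S].

*Proof.* **Step 1: solvability and a barrier.** The curve, and hence $\Omega$, lies in the disk of radius $\pi/2$ about $(\gamma(0)+\gamma(\pi))/2$. So the Green operator of $\Omega$ has norm at most $\pi^2/16<1$ on bounded functions. Consequently, for $0\le t\le1$, the operator $\Delta+t^2$ satisfies the comparison principle, and its Dirichlet problem is solvable by a Neumann series.

Let $h^t$ solve $\Delta h^t+t^2h^t=0$ with $h^t(\gamma(s))=e^{is}$. Fix $\theta\in\mathbb T$ and put
$$f=f^t_\theta=\operatorname{Re}(e^{-i\theta}h^t),\qquad r(w)=|w-\gamma(\theta)|\le\pi .$$
On the boundary, $f(\gamma(s))=\cos d(s,\theta)\le\cos(tr)$. Also $(\Delta+t^2)\cos(tr)=-t\sin(tr)/r\le0$. Hence
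$$f^t_\theta\le\cos(tr).\tag{2}$$
Since $\theta$ is arbitrary, $|h^t|<1$ in $\Omega$ when $t>0$.

**Step 2: smooth curves.** Suppose $\gamma$ is smooth and regular. Then $f^t_\theta$ depends continuously on $t$ in $C^1(\overline\Omega)$.

We first check that $\nabla f\ne0$ on $\partial\Omega$. Differentiating the boundary values gives $|\nabla f(\gamma(s))|\ge|\sin(s-\theta)|$. The function $\cos(tr)-f$ is nonnegative and superharmonic, and vanishes at $\gamma(\theta)$. It is positive at $\gamma(\theta+\pi)$, where $r<\pi$ by injectivity. Hopf's lemma gives $\nabla f(\gamma(\theta))\neq0$. The point $\gamma(\theta+\pi)$ is covered by $f^t_{\theta+\pi}=-f^t_\theta$.

Let $I$ be the set of $t\in[0,1]$ for which $\nabla f\neq0$ throughout $\overline\Omega$. This set is open. It contains $0$ by the Radó–Kneser–Choquet theorem [D, Ch. 3]: the harmonic extension of a homeomorphism onto a convex curve has nonzero Jacobian.

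Put $P=|\nabla f|^2+t^2f^2$. Since $t^2f=-\Delta f$, in two dimensions we have
$$\nabla P=-2\operatorname{cof}(D^2f)\nabla f,\qquad \Delta P=-4\det D^2f .$$
Therefore
$$|\nabla f|^2\Delta P=2\langle D^2f\,\nabla f,\nabla P\rangle .$$
For $t\in I$, the minimum of $P$ is thus attained on the boundary. There $P\ge\sin^2(s-\theta)+t^2\cos^2(s-\theta)\ge t^2$. So
$$|\nabla f|^2\ge t^2(1-f^2)\quad\text{in }\Omega.\tag{3}$$
This inequality passes to any limit point $t>0$ of $I$, and its right side is then positive in $\Omega$. Hence $I$ is closed. So $I=[0,1]$, and (3) holds for $t=1$.

**Step 3: general curves.** We may assume $\gamma$ is positively oriented. Let $\Psi:\mathbb D\to\Omega$ be conformal, and write $\Psi(e^{is})=\gamma(\phi(s))$ with $\phi$ increasing. Then $|d\Psi(e^{is})|\le d\phi$ as measures.

For $\rho<1$, let $\phi_\rho$ be the convolution of $\phi$ with the Poisson kernel on $[-\pi,\pi]$. Then $0<|\partial_s\Psi(\rho e^{is})|\le\phi_\rho'(s)$. So $\gamma_\rho(\phi_\rho(s))=\Psi(\rho e^{is})$ defines a smooth regular $1$-Lipschitz Jordan curve.

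The corresponding solutions $h_\rho$ satisfy $h_\rho-h\to0$ uniformly on $\gamma_\rho$ as $\rho\to1$. By the Green operator bound and interior estimates, $h_\rho\to h$ in $C^1_{\rm loc}(\Omega)$. Thus (3) holds for $h$, with $t=1$ and every $\theta$.

**Step 4: conclusion.** Regard $h$ as a column vector. Then (3) says $Dh\,Dh^T\ge \mathrm{Id}-hh^T$. In the coordinate $h$, the round metric of the hemisphere has matrix $(\mathrm{Id}-hh^T)^{-1}$. Hence $\lambda(DG_0)\ge1$.

By (F1), $G_0$ is a homeomorphism onto $S^2_+$ and a diffeomorphism inside. The open hemisphere is geodesically convex, so $G_0^{-1}$ is $1$-Lipschitz. ∎

**Lemma 6.** There is a $\kappa_D$-Lipschitz homeomorphism $\sigma:\overline D\to S^2_+$ with $\sigma(b(s))=(e^{is},0)$, which is a real-analytic diffeomorphism in $D$.

For each $\varepsilon>0$ there is also a homeomorphism $\sigma_\varepsilon$ with the same boundary values, smooth except at the corners, such that $\|D\sigma_\varepsilon\|\le\kappa_D+\varepsilon$ and $\inf\lambda(D\sigma_\varepsilon)>0$.

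*Proof.* For the disk, both maps can be $re^{is}\mapsto(e^{is}\sin\frac{\pi r}2,\cos\frac{\pi r}2)$.

For the square, dilate by $2$. We then need a $1$-Lipschitz map on $[-\pi/2,\pi/2]^2$. Put
$$h_1=\sin x\cos y+i\sin y,\qquad h_2=\sin x+i\cos x\sin y,\qquad Z=\cos x\cos y .$$
The maps $(h_1,Z)$ and $(h_2,Z)$ pull the round metric back to $\cos^2y\,dx^2+dy^2$ and $dx^2+\cos^2x\,dy^2$. They are therefore $1$-Lipschitz, with Jacobians $\cos y$ and $\cos x$. Since $h_1\overline{h_2}=(1-Z)(\cos x+\cos y+i\sin x\sin y)$, we have
$$h_1=e^{iE}h_2,\qquad E=2\arctan\big(\tan\tfrac x2\tan\tfrac y2\big).$$

Define $\sigma=(e^{iE/2}h_2,Z)$. It has the common latitude of the two maps and the mean of their longitudes. Off the center, its derivative in the east–north frame is therefore the mean of theirs. So $\|D\sigma\|\le1$, and the Jacobian is $(\cos x+\cos y)/2$.

On the boundary, $\sigma(\pi/2,y)=(e^{iy/2},0)$ and $\sigma(x,\pi/2)=(ie^{-ix/2},0)$. The other two sides follow by central symmetry. Now (F1) proves the first assertion.

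The Jacobian vanishes only at the corners. Near the upper right corner put $\xi=\pi/2-x$ and $\eta=\pi/2-y$. The differential of the longitude at the corner is $(d\xi-d\eta)/2$. Add $t\psi\,\xi\eta/(\xi+\eta)$ to the latitude, where $\psi\geq 0$ is a fixed cutoff equal to $1$ near the corner. This keeps the boundary values and changes the derivative by $O(t)$. Near the corner it increases the Jacobian, computed in longitude and latitude, by
$$t\Big(\frac{\xi^2+\eta^2}{2(\xi+\eta)^2}+o(1)\Big)\ge\frac t5 .$$
Do this at all four corners, with $t>0$ small, and apply (F1). ∎

**Proof of Theorem 1(a).** Take $G_0^{-1}\circ\sigma$. ∎

**Proof of Theorem 1(c).** Let $D$ be $(-\frac12,\frac12)^2$ or $\mathbb D$, and let $p_\pm$ be the top and bottom points of $\partial D$ on the vertical axis. Let $Z$ be the set of the four midpoints of the sides, or a set of $2n$ equally spaced points of the circle containing $p_\pm$.

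For $p=(x,y)\in\partial D$, let $s(p)$ be the distance from $p_-$ along $\partial D$, and let $a(p)=\operatorname{dist}(p,Z)$. Define
$$u(p)=s(p)+i\big(Ma(p)+x\big).$$
This map is $(M+3)$-Lipschitz. Both $y$ and $a$ are $1$-Lipschitz functions of $s$. So if $|u(p)-u(p')|=\delta$, then $|y-y'|\le\delta$ and $|x-x'|\le(M+1)\delta$. Thus $u$ is $L$-bi-Lipschitz with $L=M+3$.

The domain $\Omega$ lies between the two graphs $Ma\pm|x|$ over $s$. Any homeomorphic extension maps the segment $[p_-,p_+]$ to a path in $\overline\Omega$ joining its leftmost and rightmost points.

For the square, this path starts and ends at height $0$. Its height is at least $(M-1)/2$ over $s=\frac12$ and $s=\frac32$, and at most $\frac12$ over $s=1$. Its length is therefore at least $2M-3=2L-9$, while the segment has length $1$.

For the disk, the same argument gives length at least $4nM\sin\frac\pi{4n}-4n$, while the segment has length $2$. Let $M\to\infty$ and then $n\to\infty$. ∎

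## 4. Proof of Theorem 1(b)

Fix a small $\varepsilon>0$. We replace $G_0$ by a new map on the annulus
$$\mathcal A=\{\cos\eta<|h|<1\}.$$
The small number $\eta=\eta(\varepsilon)$ is chosen last. In this section $c$ and $C$ denote positive constants that may depend on $\varepsilon$, but not on $\eta$, $\ell$ or $u$. Write $f_\theta=\operatorname{Re}(e^{-i\theta}h)$ and $\Omega_1=\{|h|\le\cos\eta\}$.

### Step 1. The inner region

We claim that
$$\operatorname{dist}(\Omega_1,\partial\Omega)\ge\delta_0:=c\,\eta^5\ell.\tag{4}$$
Let $w\in\Omega_1$, and let $q=\gamma(\theta)$ be a nearest boundary point, at distance $\delta$. The function $1-f_\theta+|\cdot-q|^2/4$ is subharmonic. It is at least $\eta^2/3$ at $w$, and at most $d(s,\theta)^2$ at $\gamma(s)$.

Put $r=\ell\eta/8$. At boundary points within distance $r$ of $w$, we have $d(s,\theta)\le\eta/2$. By Lemma 4, the remaining boundary points have harmonic measure at most $2\sqrt{\delta/r}$. Thus $\eta^2/3\le\eta^2/4+2\pi^2\sqrt{\delta/r}$, which proves (4).

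Since $|h|\le1$, interior gradient estimates show that $h$ is $C/\delta_0$-Lipschitz on $\Omega_1$. Hence
$$1\le\lambda(DG_0)\le\|DG_0\|\le C/(\eta\delta_0)\quad\text{on }\Omega_1 .\tag{5}$$
Moreover, the two boundary curves of $\mathcal A$, namely $\gamma_0=\gamma$ and $\gamma_1(s)=h^{-1}(e^{is}\cos\eta)$, satisfy
$$c\,\delta_0\,d(s,s')\le|\gamma_j(s)-\gamma_j(s')|\le d(s,s').\tag{6}$$

### Step 2. Conformal coordinates

Let $S=\mathbb R\times(0,1)$. Let $\Phi:S\to\mathcal A$ be a conformal covering, of period $T$, with boundary values
$$\Phi(x+ij)=\gamma_j(\phi_j(x)),\qquad j=0,1 .$$
We take $\phi_0,\phi_1$ to be the boundary values of one continuous branch $\Theta$ of $\arg(h\circ\Phi)$. They are increasing, and $\phi_j(x+T)=\phi_j(x)+2\pi$.

By the Riesz theorem and (6), the boundary values of $\Phi$ and the functions $\phi_j$ are locally absolutely continuous, and $|\Phi'(x+ij)|\le\phi_j'(x)$ almost everywhere. In particular, $\Phi'$ is the Poisson integral in $S$ of its boundary values.

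We claim that
$$|\phi_j(x')-\Theta(x+i/2)|\le C\eta\qquad\text{whenever }|x'-x|\le1.\tag{7}$$
Put $z_0=x+i/2$, $\theta=\Theta(z_0)$, $r=|\cdot-\gamma(\theta)|$, and $V=\frac12(1+\cos r)-f_\theta$. By (2),
$$\Delta V\le\tfrac12\Big(\cos r-\frac{\sin r}r\Big)\le0,\qquad \tfrac12(1-f_\theta)\le V\le1-f_\theta .$$
So $V\circ\Phi$ is nonnegative and superharmonic, and is at most $\eta^2/2$ at $z_0$. For $0<s\le1$, it is at least $s^2/5$ on $\{\Theta=\theta+s\}$.

Suppose $\phi_j(x+1)>\theta+s$. Let $\omega$ be the harmonic measure in $S$ of the ray $[x+1,\infty)+ij$. This ray misses $\{\Theta\le\theta+s\}$. The maximum principle for bounded functions gives $V\circ\Phi\ge s^2\omega/5$ on $\{\Theta<\theta+s\}$. As $\omega(z_0)$ is a positive absolute constant, $s\le C\eta$. The lower bound for $\phi_j(x-1)$ is symmetric. This proves (7) for small $\eta$.

From now on $\eta$ is so small that $\phi_j(x+1)-\phi_j(x-1)<\pi$. Then $T>2$, so $\Phi$ is injective on subsets of $\overline S$ of width at most $2$.

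### Step 3. Estimates near the boundary lines

Let $N$ be large and put $\tau=1/(100N)$. Choose an even probability density $k\in C_c^\infty(-2N,2N)$ with
$$k\le1,\qquad k(t)\ge\frac1{\pi(1+t^2)}\quad\text{for }|t|\le N .$$
We show that, for a suitable $N=N(\varepsilon)$ and all $z=x+iy$ with $0<y\le3\tau$,
$$(1-\varepsilon)|\Phi'(z)|\,\mathrm{Id}\ \le\ M_{\phi_0}(z)\ \le\ \frac C{\delta_0}|\Phi'(z)|\,\mathrm{Id}.\tag{8}$$

*Lower bound.* Fix a unit vector $\mathbf e=(\cos\alpha,\sin\alpha)$. On the half-disk $\{|\zeta|<N,\ \operatorname{Im}\zeta>0\}$ consider
$$q(\zeta)=\Phi'(x+y\zeta)(\cos\alpha+\zeta\sin\alpha)^2 .$$
It satisfies $|q(i)|=|\Phi'(z)|$. Bieberbach's inequality gives $|\Phi''/\Phi'|(z')\le4/\operatorname{Im}z'$ for $\operatorname{Im}z'\le\frac12$. Integrating from $\zeta=i$ to $iN$, and then along the semicircle, gives
$$|q(Ne^{i\vartheta})|\le2N^2(2N/\sin\vartheta)^4\,|q(i)| .$$

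The harmonic measure of the half-disk at $i$ is at most $dt/(\pi(1+t^2))$ on the diameter. By reflection, it is at most an absolute multiple of $d\vartheta/N$ on the semicircle. Subharmonicity of $|q|^{1/12}$, Hölder's inequality and (1) now give
$$|q(i)|^{1/12}\le\langle M_{\phi_0}\mathbf e,\mathbf e\rangle^{1/12}+C_0N^{-1/2}|q(i)|^{1/12},$$
with $C_0$ absolute. To justify the use of boundary values, first shift $\Phi$ vertically and then use the $L^1_{\rm loc}$ convergence of $\Phi'$. Choose $N$ with $1-C_0N^{-1/2}\ge(1-\varepsilon)^{1/12}$.

*Upper bound.* Apply Lemma 4 on the half-disk with center $x$ and radius $4Ny$, to the intervals $x\pm[2Ny,3Ny]$. It gives points $x_\pm$ in these intervals with $|\Phi(x_\pm)-\Phi(z)|\le Cy|\Phi'(z)|$. Since $\phi_0(x_+)-\phi_0(x_-)<\pi$, inequality (6) yields
$$\operatorname{tr}M_{\phi_0}\le(1+4N^2)\frac{\phi_0(x_+)-\phi_0(x_-)}y\le\frac C{\delta_0}|\Phi'(z)| .$$
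This proves (8).

Put $H_0=H_{\phi_0}$ and $H_1(x+iy)=\overline{H_{\phi_1}(x+i(1-y))}$. By the same argument, $DH_1$ is symmetric and satisfies (8) for $1-3\tau\le y<1$.

### Step 4. Interpolation across the strip

Let $U$ be the Poisson integral in $S$ of $\phi_0$ and $\phi_1$. By Step 2, $U_x\ge|\Phi'|$.

Choose a smooth cutoff $0\le a_0(y)\le1$ equal to $1$ for $y\le2\tau$ and to $0$ for $y\ge3\tau$. Put $a_1(y)=a_0(1-y)$. Choose a smooth $\chi$ with $\chi(0)=0$ and $0\le\chi'\le1$, such that $\chi'=1$ on $[2\tau,1-2\tau]$ and $\chi'=0$ outside $[\tau,1-\tau]$. Define
$$H^*=a_0H_0+a_1H_1+(1-a_0-a_1)U,\qquad H=X+iY=H^*+iK\eta\,\chi(y),$$
where $K=K(\varepsilon)$ is chosen below.

By (7), $|\phi_j(x')-\phi_0(x)|\le C\eta(1+|x'-x|)$ for all $x,x'$. The kernel $k$ has compact support, and the Poisson kernel of $S$ decays exponentially. So for $\tau\le y\le1-\tau$, each of $H_0,H_1,U$ is within $C\eta$ of $\phi_0(x)$ and has derivative at most $C\eta$. Hence
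$$\|DH^*\|\le C_1\eta\qquad(\tau\le y\le1-\tau),\tag{9}$$
with $C_1=C_1(\varepsilon)$.

We claim that for large $K$,
$$(1-\varepsilon)^2|\Phi'|\le\lambda(DH)\le\|DH\|\le\frac C{\delta_0}|\Phi'|\quad\text{in }S.\tag{10}$$

Within distance $2\tau$ of a boundary line, $DH=DH_j+\operatorname{diag}(0,K\eta\chi')$. There the lower bound follows from (8).

In the rest of $S$, (8) and $U_x\ge|\Phi'|$ give $X_x\ge(1-\varepsilon)|\Phi'|$. Formula (1) and the support of $k$ give $|Y_x|\le2NX_x$. Together with (9), this yields
$$\lambda(DH)=\frac{X_xY_y-X_yY_x}{\|DH\|}\ge X_x\,\frac{K-(2N+1)C_1}{K+C_1}.$$
Fix $K$ so that the last fraction is at least $1-\varepsilon$.

Within distance $\tau$ of a boundary line, the upper bound in (10) is (8). Elsewhere $\|DH\|\le C$ by (9), so it suffices to show $|\Phi'(z)|\ge c\delta_0$. This follows from Lemma 4 applied to the top and bottom sides of $[x-\frac12,x+\frac12]\times[0,1]$, whose images are at least $\delta_0$ apart by (4).

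### Step 5. Gluing

Put $\eta'=K\eta\chi(1)$. We have $H(x)=\phi_0(x)$, $H(x+i)=\phi_1(x)+i\eta'$, and $H(z+T)=H(z)+2\pi$. By (10), $Y$ has no interior extremum. So (F1) shows that $H$ is a diffeomorphism onto $\mathbb R\times(0,\eta')$.

On $\overline{\mathcal A}$, define $G_\varepsilon(\Phi(z))$ to be the point of $S^2_+$ with longitude $X(z)$ and latitude $Y(z)$.

On $\Omega_1$, let $G_\varepsilon$ be $G_0$ followed by the change of latitude $\beta\mapsto\beta+(\eta'-\eta)\psi(\beta)$. Here $\psi$ is a fixed cutoff equal to $1$ near $0$ and to $0$ near $\pi/2$.

The two definitions agree on $\gamma_1$. Now fix $\eta=\eta(\varepsilon)$ so small that $\cos\eta'\ge1-\varepsilon$ and the change of latitude has singular values in $[1-\varepsilon,1+\varepsilon]$. By (4), (5) and (10), the homeomorphism $G_\varepsilon:\overline\Omega\to S^2_+$ satisfies
$$(1-\varepsilon)^3\le\lambda(DG_\varepsilon)\le\|DG_\varepsilon\|\le C(\varepsilon)/\ell .$$
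It is smooth in $\Omega$ off $\gamma_1$. It is also smooth up to $\gamma_1$ from both sides, because $\gamma_1$ is a regular analytic curve.

Apply (F2) to $G=\sigma_\varepsilon^{-1}\circ G_\varepsilon$. The upper constant is $(\kappa_D+\varepsilon)(1-\varepsilon)^{-3}$, and renaming $\varepsilon$ completes the proof. ∎

## 5. Proof of Theorem 2

Let $\Psi:\mathbb D\to\Omega$ be conformal, and write $\Psi(e^{ix})=\gamma(\phi(x))$. Then $\Psi'$ belongs to the Hardy space $H^1$, $\phi$ is absolutely continuous, and $|\Psi'(e^{ix})|\le\phi'(x)$ almost everywhere. Regard $\nu=d\phi$ as a measure of mass $2\pi$ on the circle.

Call a closed arc *heavy* if its $\nu$-measure exceeds $4\pi/3$. Any three heavy arcs meet. By Helly's theorem in the Klein model, their hyperbolic convex hulls have a common point. That point lies in $\mathbb D$, since every boundary point is omitted by some heavy arc. After a Möbius change of $\Psi$, we may assume it is $0$.

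Heavy arcs now have length at least $\pi$. It follows that $\nu(I)-|I|\le4\pi/3$ for every arc $I$. Hence $\phi(x)-x$ has oscillation at most $4\pi/3$.

Use the kernel $k(t)=\frac8{3\pi}(1+t^2)^{-3}$. It satisfies $\int t^2k=\frac13$ and $\int_0^\infty tk=\frac2{3\pi}$. Therefore
$$|\operatorname{Im}H_\phi-y/3|\le8/9.\tag{11}$$
For $z=x+iy$, write $\zeta=e^{iz}$, $\rho=|\zeta|=e^{-y}$ and $M=M_\phi(z)$.

**Lemma 7.** We have
$$M\ge\tfrac16|\Psi'(\zeta)|\,\mathrm{Id},\qquad \operatorname{tr}M\le\frac{58}{\ell}|\Psi'(\zeta)|,\qquad 1-\rho^2\le\frac{2.71}\ell(1+\rho)^4|\Psi'(\zeta)| .$$

*Proof.* **First inequality.** On the upper half-plane consider the analytic function
$$q(t)=\Psi'(e^{i(x+yt)})\,\frac{(\cos\alpha+t\sin\alpha)^2}{(t+i)^4}.$$
Its modulus has a harmonic majorant, so $q$ is the Poisson integral of its boundary values. With $\mathbf e=(\cos\alpha,\sin\alpha)$, this gives
$$\frac{|\Psi'(\zeta)|}{16}=|q(i)|\le\int\frac{|q(t)|\,dt}{\pi(1+t^2)}\le\frac38\langle M\mathbf e,\mathbf e\rangle .$$

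**A heavy arc far from $\Psi(\zeta)$.** Let $0<m<m_0:=2\pi/3$. For both the disk and the square, $|b(s)-b(s')|<m/\sqrt2$ implies $d(s,s')<m$. For the square, note that $m/\sqrt2$ is less than the side length.

Consider the set of $s$ with $|\gamma(s)-\Psi(\zeta)|<\ell m/(2\sqrt2)$. Its points have mutual distances less than $m$. Since $m<2\pi/3$, it lies in an open arc of length $m$. So there is a heavy arc $E_m$ with
$$\nu(E_m)=2\pi-m,\qquad\operatorname{dist}(\Psi(\zeta),\Psi(E_m))\ge\frac{\ell m}{2\sqrt2}.$$
If $\omega$ is its harmonic measure at $\zeta$, Lemma 4 gives
$$\sin^2(\pi\omega/2)\le\frac{2\sqrt2\,(1-\rho^2)|\Psi'(\zeta)|}{\ell m}.\tag{12}$$

**Third inequality.** The same argument applies at $\zeta=0$, where $\omega\ge\frac12$. Letting $m\to m_0$ gives $|\Psi'(0)|\ge\pi\ell/(6\sqrt2)>\ell/2.71$. Now use Koebe's estimate $|\Psi'(\zeta)|\ge|\Psi'(0)|(1-\rho)/(1+\rho)^3$.

**Second inequality.** Put $P(\xi)=(1-\rho^2)/|\xi-\zeta|^2$ and $p=\tanh(y/2)$, so that $P\le1/p$ on the circle. At $\xi=e^{i(x+s)}$,
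$$\sum_{n\in\mathbb Z}\frac y{(s+2\pi n)^2+y^2}=\frac P2=\frac{\sinh y}{2(\cosh y-\cos s)}.$$
Applying $\frac12(1-y\partial_y)$ gives
$$\sum_{n\in\mathbb Z}\frac{y^3}{((s+2\pi n)^2+y^2)^2}=\frac{yP^2-(y\coth y-1)P}4\le\frac{p+\frac y2(1-p^2)}4P^2\le\frac p2P^2 .$$
Here we used $P\ge pP^2$ and $y\le\sinh y=2p/(1-p^2)$. By (1),
$$\operatorname{tr}M\le\frac{4p}{3\pi}\int P^2\,d\nu.\tag{13}$$

Next we show that
$$(1-\rho^2)P\le16\sin^2(\pi\omega/2)\quad\text{on }E_m.\tag{14}$$
With $\mu(\xi)=(\zeta-\xi)/(1-\bar\zeta\xi)$, the left side equals $|\mu(\xi)-\mu(0)|^2$. It is at most $4$, which settles the case $\omega\ge\frac12$. If $\omega<\frac12$, the hyperbolic convex hull of the arc $\mu(E_m)$ is a lens of Euclidean diameter $2\sin\pi\omega\le4\sin(\pi\omega/2)$. The lens contains $\mu(0)$ because $E_m$ is heavy. This proves (14).

Put $\beta=32\sqrt2\,|\Psi'(\zeta)|/\ell$. By (12) and (14), for each $m<m_0$ we have $P\le\beta/m$ outside a set of $\nu$-measure $m$. Passing to the decreasing rearrangement,
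$$\int P^2d\nu\le\int_0^{3m_0}\min\Big(\frac1p,\frac\beta{\min(m,m_0)}\Big)^2dm\le\frac{3\beta}p .$$
Indeed, the last integral equals $3m_0/p^2$ if $\beta p\ge m_0$, and $2\beta/p+\beta^2/m_0$ otherwise. By (13), $\operatorname{tr}M\le4\beta/\pi$. Finally, $128\sqrt2/\pi<58$. ∎

Define
$$X=\operatorname{Re}H_\phi,\qquad Y=\frac19\operatorname{Im}H_\phi+\frac{26}{27}\Big(y-\frac{1-\rho^2}2\Big).$$
Then $Y>0$ for $y>0$. By (11),
$$-0.1\le y-Y\le0.1+\tfrac12(1-\rho^2).$$
Also
$$D(X,Y)=\operatorname{diag}(1,\tfrac19)\,\widetilde M,\qquad\widetilde M=M+\operatorname{diag}\big(0,\tfrac{26}3(1-\rho^2)\big).$$
By (F1), $H=X+iY$ is a diffeomorphism of the upper half-plane. It extends $\phi$ and commutes with translation by $2\pi$. Hence
$$G(\Psi(e^{iz}))=e^{-Y}b(X),\qquad G(\Psi(0))=0$$
defines a homeomorphism $\overline\Omega\to\overline D$ extending $u^{-1}$. Up to a rotation on the right,
$$DG=\frac{e^{y-Y}}{|\Psi'(\zeta)|}\,B\widetilde M,$$
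where $B$ has columns $b'(X)$ and $-b(X)/9$.

We have $|b'|=1$, $|b|\le1.12$ and $\det(b,b')\ge\pi/4$. So $\|B\|\le1.01$ and $\det B\ge\pi/36$. Lemma 7 gives
$$\lambda(DG)\ge e^{-0.1}\cdot\frac\pi{36\cdot1.01}\cdot\frac16>\frac1{77}$$
and
$$\|DG\|\le e^{0.6-\rho^2/2}\,\frac{1.01\operatorname{tr}M+1.08(1-\rho^2)}{|\Psi'(\zeta)|}\le e^{0.6-\rho^2/2}\,\frac{59+3(1+\rho)^4}\ell .$$
For $0\le\rho\le1$ we have $(1+\rho)^4\le4+12\rho^2$. Thus $59+3(1+\rho)^4\le72e^{\rho^2/2}$, and $\|DG\|\le72e^{0.6}/\ell<132/\ell$.

By (F2), $G^{-1}$ is $(77,\ell/132)$-bi-Lipschitz. ∎

**Behaviour at the center.** Write $G=\Lambda\circ G_1$, where $\Lambda(re^{is})=rb(s)$ and $G_1(\Psi(e^{iz}))=e^{iH(z)}$. As $y\to\infty$, periodicity gives, uniformly in $x$, that $DH\to\mathrm{Id}$ and $H(z)-z\to c_0-\frac{13}{27}i$ for a real constant $c_0$.

So $G_1$ is $C^1$ near $\Psi(0)$. Its derivative there is conformal, with norm
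$$e^{13/27}/|\Psi'(0)|\in[1,5/\ell].\tag{15}$$
Here we used $\ell/2.71\le|\Psi'(0)|\le\frac1{2\pi}\int d\nu=1$.

## 6. Proof of Theorem 3

Let $G:\overline\Omega\to\overline D$ be the map of Section 4 or Section 5, and let $v=G^{-1}$. In both cases we can afford an arbitrarily small loss in the constants.

### Smooth extensions

For $w\in\Omega$, let $\mathcal C_w$ be the convex hull of the limits of $DG(w')$ as $w'\to w$. We claim that the matrices in $\mathcal C_w$ obey the singular value bounds proved for $DG$. There are two cases in which $\mathcal C_w$ can have more than one element.

*Points on a crease.* The creases are $\gamma_1$ in Section 4, and the preimages of the diagonals of the square in Section 5. The two one-sided derivatives differ by a matrix of rank at most one. Along the segment joining them, the determinant is affine and the norm is convex. So the conditions $\det A>0$, $\|A\|\le\beta$ and $\det A\ge\alpha\|A\|$ persist.

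*The center, for the square in Section 5.* For $|s|\le a=\pi/4$, the matrix of $D\Lambda$ in the polar frame is
$$\begin{pmatrix}a\cos s+s\sin s&\sin s\\ s\cos s-a\sin s&\cos s\end{pmatrix}.$$
Its diagonal entries are at least $1/\sqrt2$, and its off-diagonal entries sum to at most $1$ in modulus. So its symmetric part is at least $\frac15\mathrm{Id}$. Its norm is at most $\frac32$. Both conditions are convex and independent of the orthonormal frame. By (15), the singular values on $\mathcal C_w$ lie in $[1/5,8/\ell]$. This proves the claim.

Given $\delta>0$, cover $\Omega$ by open balls on each of which $DG$ is within $\delta$ of one set $\mathcal C_w$. Let $(\psi_j)_{j\ge1}$ be a locally finite smooth partition of unity with compact supports. Let $G^j$ be a mollification of $G$ at a radius $r_j$ so small that:

* each ball of radius $r_j$ centered in $\operatorname{supp}\psi_j$ lies in a ball of the cover;
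* $|G^j-G|(1+|\nabla\psi_j|)\le2^{-j}\delta$ on $\operatorname{supp}\psi_j$.

Then $\widetilde G=\sum\psi_jG^j$ is smooth and has the boundary values of $G$. At each point, $D\widetilde G$ is within $2\delta$ of some $\mathcal C_w$.

For small $\delta$, $\widetilde G$ is a local diffeomorphism. No linear function of it has an interior extremum, so it maps $\Omega$ into $D$. Now (F1) and (F2) apply.

### Piecewise affine extensions

Let $D$ be the square and $u$ piecewise affine. Triangulate $\overline D$ by joining its center to its corners and to the break points of $u$. Call a map *conical* at a vertex $p$ if its derivative at $p+r\xi$ converges as $r\to0$, uniformly over the admissible unit vectors $\xi$.

**Claim.** On each closed triangle, $v$ is $C^1$ away from the vertices and conical at them.

At the center this follows from the end of Section 5, or from smoothness. In the case of Section 4, we first smooth $G$ near $\gamma_1$ as above, leaving it unchanged near $\partial\Omega$. It remains to examine $H\circ\Phi^{-1}$ at the boundary, where $\Phi(z)=\Psi(e^{iz})$ in the case of Section 5.

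Away from the preimages of vertices, $\Phi$ extends analytically with $\Phi'\neq0$, and $\phi'$ is continuous. By (1), $DH$ is continuous up to the boundary there.

Suppose $0$ is the preimage of a vertex with interior angle $\alpha\pi$, where $0<\alpha<2$. Schwarz reflection gives
$$\Phi'(z)=(c+o(1))z^{\alpha-1},\qquad\phi'(s)=(c_\pm+o(1))|s|^{\alpha-1}\quad(s\to0^\pm),$$
with nonzero constants. By (1), $r^{1-\alpha}M_\phi(rz)$ converges uniformly for $|z|=1$, $\operatorname{Im}z\ge0$. Indeed, $\int|x+yt|^{\alpha-1}(1+t^2)k(t)\,dt$ is bounded on that set, and the values of $\phi'$ outside a fixed neighbourhood of $0$ contribute $O(r^{4-\alpha})$. The additional term of $DH$ in Section 5 contributes $O(r^{2-\alpha})$.

Hence $H\circ\Phi^{-1}$ is conical. The maps $\sigma_\varepsilon$ and $\Lambda^{-1}$ are conical on each triangle. The property is preserved by composition and inversion of bi-Lipschitz maps between sectors. This proves the claim.

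At each vertex $p$, let
$$v_p(z)=v(p)+\lim_{r\to0}\frac{v(p+r(z-p))-v(p)}r$$
be the tangent map. Replace $v$ by $v+\psi(|z-p|/r)(v_p-v)$, where $\psi$ is a fixed cutoff equal to $1$ near $0$. As $r\to0$, the change in the derivative tends to zero uniformly. The boundary values do not change, because $u$ is affine on the edges. So we may assume that $v-v(p)$ is homogeneous of degree one about each vertex $p$, in a neighbourhood of $p$.

Inside these neighbourhoods, cut the three corners off every triangle, at a common distance from the vertices. Triangulate the remaining hexagons by diagonals, and subdivide each resulting triangle into $n^2$ congruent ones. Join the subdivision points on each cut to the corresponding vertex. Let $v_n$ be the piecewise affine interpolant of $v$ on this finite triangulation. Then $v_n=u$ on $\partial D$.

We have $Dv_n\to Dv$ uniformly. On the hexagons this holds because $v$ is $C^1$ and the small triangles have finitely many shapes. On a thin triangle at a vertex, the derivative along a long edge is exact by homogeneity, and the derivative along the short edge converges. These two directions are uniformly transversal.

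Since $D$ is convex, $\operatorname{Lip}(v_n-v)\to0$. For large $n$, the map $v_n$ therefore has the required bi-Lipschitz constants. ∎
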